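\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathscr{L}^{2s,\infty}_0(\Omega)}
\newcommand{\WW}{\mathscr{W}^{2s,\infty}_0(\Omega)}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The first eigenvalue of the infinity fractional bilaplacian\\ via the mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
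We give short proofs of the three theorems of Carano and Carbotti on the hinged and clamped eigenvalues of the infinity fractional bilaplacian. The common tool is the mean value formula of M.~Riesz. In the clamped case, one application of the Hahn--Banach theorem replaces the $L^p$-approximation and the elliptic estimates that support it, and shows that the PDE system holds for every minimizer, with a Dirac mass as datum. The same formula gives the characterization of hinged minimizers and, together with the Riesz rearrangement inequality, the Faber--Krahn inequality and its rigidity. No exterior ball condition is needed. As a by-product, we prove the conjectured eikonal property of clamped minimizers.
\end{abstract}

\section{Introduction}

Eigenvalue problems in $L^\infty$ go back to Juutinen, Lindqvist and Manfredi \cite{JLM}, who treated the quotient $\|\nabla u\|_\infty/\|u\|_\infty$. Katzourakis and Parini \cite{KP} replaced the gradient by the Laplacian. Carano and Carbotti \cite{CC}, building on the work of Carano and Moser \cite{CM} on the Dirichlet problem, recently took up the fractional case. Given $s\in(0,1)$ and a bounded open set $\Om\subset\R^n$, $n\ge1$, their hinged and clamped eigenvalues are
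\[
\Lambda^H_{s,\infty}(\Om):=\inf_{u\in\LL\setminus\{0\}}\frac{\|(-\Delta)^su\|_{L^\infty(\Om)}}{\|u\|_{L^\infty(\R^n)}},\qquad
\Lambda^C_{s,\infty}(\Om):=\inf_{u\in\WW\setminus\{0\}}\frac{\|(-\Delta)^su\|_{L^\infty(\R^n)}}{\|u\|_{L^\infty(\R^n)}},
\]
where, with $(-\Delta)^s$ taken in the sense of distributions,
\begin{align*}
\LL&:=\{u\in L^\infty(\R^n): u=0\text{ in }\R^n\setminus\Om,\ (-\Delta)^su\in L^\infty(\Om)\},\\
\WW&:=\{u\in L^\infty(\R^n): u=0\text{ in }\R^n\setminus\Om,\ (-\Delta)^su\in L^\infty(\R^n)\}.
\end{align*}

Our purpose is to give simpler proofs of Theorems 1--3 of \cite{CC}, the main one being Theorem~\ref{thm2} on the clamped problem. Throughout, $\Om$ is a bounded open set with Lipschitz boundary. The uniform exterior ball condition of \cite{CC} is not assumed. We begin with the hinged problem.

\begin{theorem}\label{thm1}
There is exactly one $v\in\LL$ such that
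\begin{equation}\label{torsion}
(-\Delta)^sv=1\quad\text{in }\Om,\qquad v=0\quad\text{in }\R^n\setminus\Om.
\end{equation}
One has $\Lambda^H_{s,\infty}(\Om)=1/\|v\|_{L^\infty(\R^n)}>0$, and the minimizers are precisely the nonzero multiples of $v$.
\end{theorem}

The comparison with $v$ behind this result is the one used in \cite{KP,CC}. In \cite{CC} it rests on the boundary regularity theory of \cite{RS} and on three maximum principles quoted from the literature. Here a single elementary lemma takes their place.

The second result describes the clamped minimizers. All competitors turn out to be continuous, so their pointwise values make sense.

\begin{theorem}\label{thm2}
The infimum $\Lambda:=\Lambda^C_{s,\infty}(\Om)$ is positive and attained. Let $u$ be any minimizer with $\|u\|_{L^\infty(\R^n)}=1$, let $x_0\in\Om$ be any point with $|u(x_0)|=1$, and set $\nu:=u(x_0)\delta_{x_0}$. Then there is a nonzero signed Radon measure $\mu$ on $\R^n$, with compact support and $|\mu|(\R^n)\le1/\Lambda$, such that $\mu\mres\Om=f\mathscr L^n\mres\Om$ for some $f\in L^1(\Om)\setminus\{0\}$, and
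\begin{equation}\label{system}
\left\{
\begin{aligned}
(-\Delta)^su&=\Lambda\sgn f\quad&&\text{a.e. in }\Om\setminus\{f=0\},\\
(-\Delta)^s\mu&=\nu&&\text{in }\mathcal D'(\Om).
\end{aligned}
\right.
\end{equation}
Furthermore,
\begin{equation}\label{polar}
(-\Delta)^su=\Lambda\frac{d\mu}{d|\mu|}\qquad|\mu|\text{-a.e. in }\supp(\mu)\setminus\partial\Om.
\end{equation}
\end{theorem}

Clearly $\nu\ne0$, $|\nu|(\R^n)=|\nu|(\Om)=1$ and $\supp(\nu)\subset\{|u|=1\}\Subset\Om$. The statement therefore contains \cite[Theorem 2]{CC}, which provides one minimizer and does not identify $\nu$. The proof in \cite{CC} goes through weighted $L^p$ problems, $\Gamma$-convergence, fractional Calder\'on--Zygmund estimates, Sobolev estimates for very weak solutions, and a variant of the approximation theorem of Dipierro, Savin and Valdinoci. We use none of these. We obtain $\mu$ by extending the functional $(-\Delta)^sw\mapsto w(x_0)$ to $L^\infty(\R^n)$. Such an extension could a priori have a purely finitely additive part inside $\Om$. The mean value formula rules this out, and yields a formula for $f$.

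The use of the Hahn--Banach theorem in minimum norm problems is classical; see for instance \cite{dB}. For the first order $L^\infty$ eigenvalue problem, convex duality was used in place of $L^p$-approximation by Bungert and Korolev \cite{BK}.

Knowing that $\nu$ is a point mass has the following consequence, which was conjectured in \cite{CC} for suitably symmetric domains. Its analogue for the Dirichlet problem is proved in \cite{CM}, also through analyticity.

\begin{corollary}\label{cor}
In Theorem \ref{thm2}, $f\ne0$ a.e. in $\Om$. Hence every normalized clamped minimizer satisfies $|(-\Delta)^su|=\Lambda$ a.e. in $\Om$.
\end{corollary}

The last result is the Faber--Krahn inequality in the hinged case.

\begin{theorem}\label{thm3}
If $|B_R|=|\Om|$, then $\Lambda^H_{s,\infty}(\Om)\ge\Lambda^H_{s,\infty}(B_R)$, with equality exactly when $\Om$ is a ball.
\end{theorem}

In \cite{CC}, the inequality is deduced from the comparison theorem of Ferone and Volzone \cite{FV}, and the rigidity from a symmetrization theorem for L\'evy processes \cite{BMH} and the small time behaviour of the heat flow. We prove both at once, without these results. We do borrow two ideas. Applying the Riesz rearrangement inequality to the equation integrated over a level set is the approach of \cite{FV} (see also \cite{BDFV,FPV}), and the strict inequality \eqref{bathtub} below comes from \cite{CC}. The argument is then closed by testing with the Green function of the ball.

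Apart from basic real and functional analysis, the proofs of the three theorems use only two classical facts, namely \eqref{riesz} and \eqref{rearr} below. Section 2 sets up the notation, and Section 3 contains the mean value formula and the maximum principle. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 4, 5 and 6, respectively. Corollary \ref{cor} is proved at the end of Section 5 and is not used elsewhere.

\section{Notation}

We write $L:=(-\Delta)^s$, $\|\cdot\|_p:=\|\cdot\|_{L^p(\R^n)}$, $E^c:=\R^n\setminus E$ and $D:=\diam\Om$. The only property of $\partial\Om$ that we use is that, for some $c>0$,
\begin{equation}\label{density}
|B_r(z)\setminus\Om|\ge cr^n\qquad\text{for all }z\in\partial\Om,\ 0<r\le D.
\end{equation}
The space $C_0(\R^n)$ consists of the continuous functions vanishing at infinity, and $L^\infty_c(\Om)$ of the bounded measurable functions with compact support in $\Om$. We fix a standard, radially nonincreasing mollifier $\eta_\eps\ge0$ supported in $\overline B_\eps$. For $\varphi\in C_c^\infty(\R^n)$,
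\[
L\varphi(x)=\lim_{\eps\to0}\int_{|x-y|>\eps}(\varphi(x)-\varphi(y))J(x-y)\,dy,\qquad
J(y):=\frac{c_{n,s}}{|y|^{n+2s}},\quad c_{n,s}:=\frac{s4^s\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(1-s)}.
\]
The limit is uniform in $x$, and $L\varphi\in C_0(\R^n)\cap L^1(\R^n)$. If $w$ is a bounded function or a finite measure, the distribution $Lw$ is defined by $\langle Lw,\varphi\rangle:=\langle w,L\varphi\rangle$. We also set
\[
\kappa_E(x):=\int_{E^c}J(x-y)\,dy.
\]

Two functions $w,\varphi$ are \emph{similarly ordered} if $(w(x)-w(y))(\varphi(x)-\varphi(y))\ge0$ for all $x,y$. In this case we put
\[
\E(w,\varphi):=\frac12\iint(w(x)-w(y))(\varphi(x)-\varphi(y))J(x-y)\,dx\,dy\in[0,\infty].
\]
For such pairs, we have
\begin{align}
\E(w,\varphi)&=\int_0^\infty\E(\chi_{\{w>\tau\}},\varphi)\,d\tau&&\text{if }w\ge0,\label{layer}\\
\E(w,\varphi)&=\int_{\R^n}w\,L\varphi&&\text{if }w\in L^\infty_c(\R^n),\ \varphi\in C_c^\infty(\R^n).\label{parts}
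\end{align}
The first identity is Tonelli's theorem. The second follows by symmetry for the truncated kernel $J\chi_{B_\eps^c}$, and then for $J$ by monotone convergence.

Finally, $E^\sharp$ is the open ball centered at $0$ with $|E^\sharp|=|E|$. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} states that, for sets $A,E$ of finite measure and radially nonincreasing $0\le k\in L^1(\R^n)$,
\begin{equation}\label{rearr}
\int_A\int_Ek(x-y)\,dy\,dx\le\int_{A^\sharp}\int_{E^\sharp}k(x-y)\,dy\,dx.
\end{equation}

\section{Preliminaries}

\subsection{The mean value formula}

The Green function and the Poisson kernel of $B_r$, with pole at the center, are
\begin{align*}
G_r(y)&:=\frac{\Gamma(\frac n2)}{4^s\pi^{n/2}\Gamma(s)^2}\int_0^{r^2-|y|^2}\frac{t^{s-1}}{(t+|y|^2)^{n/2}}\,dt&&\text{for }|y|<r,\\
P_r(y)&:=\frac{c_{n,s}\,m_r}{|y|^n(|y|^2-r^2)^s}&&\text{for }|y|>r,
\end{align*}
both extended by zero, where
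\[
m_r:=\int_{\R^n}G_r=\frac{\Gamma(\frac n2)\,r^{2s}}{4^s\Gamma(1+s)\Gamma(\frac n2+s)}.
\]
Note that $G_r$ is strictly radially decreasing in $B_r$, that $P_r=r^{-n}P_1(\cdot/r)$ is a probability density, and that $P_r\ge m_rJ$ outside $\overline B_r$. The Green--Poisson representation of M.~Riesz in the ball $B_r(x)$, evaluated at $x$, reads
\begin{equation}\label{riesz}
\varphi=G_r*L\varphi+P_r*\varphi\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}
It holds for all $n\ge1$ and $s\in(0,1)$. See \cite[Sections 2 and 3]{Bu} for an elementary proof, and \cite{Kw} for its use in the study of the domain of $L$.

\begin{lemma}\label{mean}
Let $r>0$.
\begin{itemize}
\item[(i)] If $h\in L^\infty(\R^n)$, then $L(G_r*h)=h-P_r*h$ in $\R^n$.
\item[(ii)] Let $U$ be open, and let $w\in L^\infty(\R^n)$ satisfy $Lw\in L^\infty(U)$. Then $w$ has a representative which is continuous in $U$, and
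\begin{equation}\label{mv}
w(x)=(G_r*Lw)(x)+(P_r*w)(x)\qquad\text{whenever }\overline{B_r(x)}\subset U.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Both kernels are even and integrable, so (i) follows on integrating \eqref{riesz} against $h$. For (ii), let $U_r:=\{x:\overline{B_r(x)}\subset U\}$ and $\varphi\in C_c^\infty(U_r)$. Then $G_r*\varphi\in C_c^\infty(U)$ and $L(G_r*\varphi)=\varphi-P_r*\varphi$. Testing $Lw$ with $G_r*\varphi$ gives \eqref{mv} a.e. in $U_r$. The right-hand side is continuous, because convolutions of $L^1$ functions with $L^\infty$ functions are, and $r$ is arbitrary.
\end{proof}

\subsection{Continuity of competitors and the maximum principle}

The next proof is a version of the classical exterior cone argument of potential theory.

\begin{lemma}\label{max}
Every $w\in\LL$ has a representative which is continuous in $\R^n$ and vanishes in $\Om^c$. If $Lw\ge0$ in $\Om$, then either $w>0$ in $\Om$ or $w\equiv0$.
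\end{lemma}

\begin{proof}
By Lemma \ref{mean}, we may take $w$ continuous in $\Om$ and zero elsewhere. Let $d:=\dist(\cdot,\partial\Om)$ and $\omega(\delta):=\sup\{|w(x)|:x\in\Om,\ d(x)<\delta\}$. Given $x\in\Om$, put $r:=d(x)/2$ and let $z\in\partial\Om$ be a point nearest to $x$. On $B_r(z)$ we have $r<|x-\cdot|<3r$, and so $P_r(x-\cdot)\ge c'r^{-n}$. By \eqref{density}, $(P_r*\chi_\Om)(x)\le1-\theta$ with $\theta\in(0,1)$ independent of $x$. If $d(x)<\delta/2$, then \eqref{mv} gives
\[
|w(x)|\le m_r\|Lw\|_{L^\infty(\Om)}+(1-\theta)\,\omega(\delta)+\|w\|_\infty\int_{|y|>\delta/2}P_r.
\]
Letting $d(x)\to0$ and then $\delta\to0$, we get $\omega(0^+)\le(1-\theta)\omega(0^+)$. Thus $\omega(0^+)=0$ and $w$ is continuous.

Now suppose that $Lw\ge0$ in $\Om$ and that $w\le0$ somewhere in $\Om$. Then $\min_{\R^n}w$ is attained at some $x\in\Om$. For small $r$, \eqref{mv} gives $w(x)\ge(P_r*w)(x)$, which forces $w=w(x)$ outside $B_r(x)$. Hence $w$ is constant, that is, $w\equiv0$.
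\end{proof}

From now on, elements of $\LL$, and in particular of $\WW$, are identified with their continuous representatives.

\section{Proof of Theorem \ref{thm1}}

\subsection{The torsion function}

If $\varphi\in C_c^\infty(\Om)$, then $\sgn\varphi$ and $\varphi$ are similarly ordered. Using \eqref{parts}, and keeping only the pairs $x,y$ with one point outside $\Om$, we obtain the Kato-type inequality
\[
\|L\varphi\|_{L^1(\Om)}\ge\E(\sgn\varphi,\varphi)\ge\int_\Om|\varphi|\,\kappa_\Om\ge\kappa_{B_D}(0)\,\|\varphi\|_1.
\]
So $(L\varphi)|_\Om\mapsto\int\varphi$ is a well defined, bounded linear functional on a subspace of $L^1(\Om)$. By the Hahn--Banach theorem, it is represented by some $v\in L^\infty(\Om)$. Extended by zero, $v$ belongs to $\LL$ and solves \eqref{torsion}. By Lemma \ref{max}, this solution is unique and is positive in $\Om$. (In the setting of \cite{CC} it is the usual weak solution, since the latter is bounded \cite[Proposition 1.1]{RS}.)

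\subsection{Characterization of minimizers}

Let $u\in\LL\setminus\{0\}$ and $a:=\|Lu\|_{L^\infty(\Om)}$. Since $L(av\pm u)\ge0$ in $\Om$, Lemma \ref{max} gives $|u|\le av$. Thus $a/\|u\|_\infty\ge1/\|v\|_\infty$, with equality for the nonzero multiples of $v$.

Conversely, assume equality and let $x\in\Om$ be a maximum point of $|u|$. Then $|u(x)|=a\|v\|_\infty\ge av(x)$, so one of the functions $av\pm u$ vanishes at $x$. By Lemma \ref{max}, it vanishes identically.\qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Existence of a minimizer}

Let $w\in\WW$ and apply \eqref{mv} with $U=\R^n$ and $r=D$. Since $P_D*w=0$ in $\overline\Om$, we have $w=G_D*Lw$ there. Therefore
\[
\|w\|_\infty\le m_D\|Lw\|_\infty,\qquad|w(x)-w(x')|\le\|G_D(x-\cdot)-G_D(x'-\cdot)\|_1\,\|Lw\|_\infty\quad(x,x'\in\overline\Om).
\]
The first bound gives $\Lambda>0$, while $\Lambda<\infty$ because $C_c^\infty(\Om)\subset\WW$. By the second bound and the continuity of translations in $L^1$, a minimizing sequence $(u_k)$ with $\|u_k\|_\infty=1$ is equicontinuous. A subsequence converges uniformly to some $u$ with $\|u\|_\infty=1$ and $u=0$ in $\Om^c$. Moreover,
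\[
\Big|\int u\,L\varphi\Big|=\lim_k\Big|\int\varphi\,Lu_k\Big|\le\Lambda\|\varphi\|_1\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\]
Hence $Lu\in L^\infty(\R^n)$ with $\|Lu\|_\infty\le\Lambda$, and $u$ is a minimizer.

\subsection{PDE derivation}

Let $u$ and $x_0$ be as in the statement. Changing the signs of $u$, $\mu$ and $\nu$, we may assume that $u(x_0)=1$.

\medskip\noindent\emph{Step 1: the measure $\mu$.}
By the definition of $\Lambda$, we have $|w(x_0)|\le\|Lw\|_\infty/\Lambda$ for all $w\in\WW$. The Hahn--Banach theorem provides $\ell\in L^\infty(\R^n)^*$ such that
\begin{equation}\label{ell}
\|\ell\|\le1/\Lambda,\qquad\ell(Lw)=w(x_0)\quad\text{for all }w\in\WW.
\end{equation}
Let $\mu$ be the measure representing the restriction of $\ell$ to $C_0(\R^n)$. Then $|\mu|(\R^n)\le1/\Lambda$. For $\varphi\in C_c^\infty(\Om)$ we have $L\varphi\in C_0(\R^n)$, so $\int L\varphi\,d\mu=\varphi(x_0)$. This is the second equation in \eqref{system}, and it shows that $\mu\ne0$.

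\medskip\noindent\emph{Step 2: the density $f$.}
Let $\Om_r:=\{x:\overline{B_r(x)}\subset\Om\}$ and $h\in L^\infty_c(\Om_r)$. By Lemma \ref{mean}(i),
\[
h=L(G_r*h)+P_r*h,\qquad\text{where }G_r*h\in\WW\text{ and }P_r*h\in C_0(\R^n).
\]
We know how $\ell$ acts on both terms. By Fubini's theorem,
\[
\ell(h)=(G_r*h)(x_0)+\int P_r*h\,d\mu=\int hf_r\,dx,\qquad f_r:=G_r(\cdot-x_0)+P_r*\mu\in L^1(\R^n).
\]
Taking $h$ continuous, we see that $\mu=f_r\mathscr L^n$ in $\Om_r$. As $r$ is arbitrary, $\mu\mres\Om$ has a density $f\in L^1(\Om)$, and
\begin{equation}\label{rep}
\ell(h)=\int h\,d\mu\qquad\text{for all }h\in L^\infty_c(\Om)+C_0(\R^n).
\end{equation}
If $f$ were zero, $\mu$ would be concentrated on $\Om^c$. For smooth $\varphi$ supported in a fixed ball $B\Subset\Om$ around $x_0$, we have $|L\varphi|\le C\|\varphi\|_1$ in $\Om^c$. Step 1 would then give $|\varphi(x_0)|\le C'\|\varphi\|_1$ for all such $\varphi$, which is false. Hence $f\ne0$.

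\medskip\noindent\emph{Step 3: the sign condition.}
Let $g:=Lu/\Lambda$, so that $|g|\le1$ and $\ell(g)=1/\Lambda$. Outside $\overline\Om$, the function $g$ is given by
\[
g(x)=-\frac1\Lambda\int_\Om u(y)J(x-y)\,dy,
\]
so it is continuous there and tends to $0$ at infinity. Fix $\zeta\in C_c(\R^n\setminus\partial\Om)$ with $0\le\zeta\le1$, and a continuous function $h$ with $|h|\le\zeta$. Then $|(1-\zeta)g+h|\le1$, whence
\[
\ell\big((1-\zeta)g+h\big)\le1/\Lambda=\ell(g),\qquad\text{that is,}\qquad\ell(h)\le\ell(\zeta g).
\]
Formula \eqref{rep} applies to both $h$ and $\zeta g$. Taking the supremum over $h$, we find
\[
\int\zeta\,d|\mu|\le\int\zeta g\,\frac{d\mu}{d|\mu|}\,d|\mu|.
\]
Since $|g|\le1$ and $\zeta$ is arbitrary, $g=d\mu/d|\mu|$ holds $|\mu|$-a.e. in $\R^n\setminus\partial\Om$. This is \eqref{polar}, and its restriction to $\Om$ is the first equation in \eqref{system}. Finally, $|g|<1$ outside a large ball, so $\mu$ vanishes there and has compact support.\qed

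\subsection{The eikonal property}

Here, and only here, we use two further facts. The first is the Poisson formula at an arbitrary point of a ball \cite[Section 2]{Bu}: if $w$ is smooth and bounded and $Lw=0$ in $B_r$, then
\[
w(x)=C_{n,s}\int_{|y|>r}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^s\frac{w(y)}{|x-y|^n}\,dy\qquad(x\in B_r).
\]
The second is \cite[Theorem 1.2]{GSU}: if $w\in H^{-m}(\R^n)$ for some $m$, and both $w$ and $Lw$ vanish in a nonempty open set, then $w=0$.

\begin{proof}[Proof of Corollary \ref{cor}]
We first check that $f$ is real analytic in $\Om\setminus\{x_0\}$. Up to a translation, let $B_{4a}\subset\Om\setminus\{x_0\}$. For $\eps<a$, the function $\mu_\eps:=\eta_\eps*\mu$ satisfies $L\mu_\eps=0$ in $B_{3a}$. Averaging the Poisson formula over $r\in(2a,3a)$, we get, for $|x|<a/2$,
\[
\mu_\eps(x)=\int_{|y|>2a}Q(x,y)\mu_\eps(y)\,dy,\qquad Q(x,y):=\frac{C_{n,s}}{a|x-y|^n}\int_{2a}^{\min\{3a,|y|\}}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^sdr.
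\]
The functions $Q(\cdot,y)$ extend holomorphically to $\{x\in\mathbb C^n:|x|<a/2\}$, with a bound independent of $y$. Since $\|\mu_\eps\|_1\le1/\Lambda$, the functions $\mu_\eps$ have uniformly bounded holomorphic extensions as well. They converge to $f$ in $L^1(B_a)$, so $f$ is analytic in $B_{a/2}$ by Montel's theorem.

If $\{f=0\}$ had positive measure, $f$ would therefore vanish in a ball contained in $\Om\setminus\{x_0\}$. In that ball $\mu=L\mu=0$. As $\mu\in H^{-n}(\R^n)$, we would get $\mu=0$, a contradiction.
\end{proof}

\section{Faber--Krahn inequality}

Let $v$ be the solution of \eqref{torsion}, and set $M:=\max v$ and $E_\tau:=\{v>\tau\}$. By Theorem \ref{thm1}, it suffices to show that $M\le m_R$, with equality exactly when $\Om$ is a ball. We work with the symmetrization $v^\sharp:=\int_0^M\chi_{E_\tau^\sharp}\,d\tau$. It vanishes outside $B_R$, its superlevel sets are the balls $E_\tau^\sharp$, and $v^\sharp(x)\to M$ as $x\to0$.

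For bounded measurable sets $A\subset E$, we have
\begin{equation}\label{sets}
\E(\chi_A,\chi_E)=\int_A\kappa_E\ \ge\ \int_{A^\sharp}\kappa_{E^\sharp}=\E(\chi_{A^\sharp},\chi_{E^\sharp}).
\end{equation}
Indeed, for $k=\min\{J,j\}$ we can write $\int_A\int_{E^c}k(x-y)=|A|\,\|k\|_1-\int_A\int_Ek(x-y)$, apply \eqref{rearr}, and let $j\to\infty$.

\begin{lemma}\label{level}
For every $\rho\in(0,R)$ one has $\E(v^\sharp,\chi_{B_\rho})\le|B_\rho|$. If $\Om$ is not a ball, there are $\gamma>0$ and $\delta\in(0,R)$ such that $\E(v^\sharp,\chi_{B_\rho})\le(1-\gamma)|B_\rho|$ for all $\rho\le\delta$.
\end{lemma}

\begin{proof}
Let $t:=\sup\{\tau:|E_\tau|>|B_\rho|\}>0$, and choose $A$ with $\{v>t\}\subset A\subset\{v\ge t\}$ and $|A|=|B_\rho|$. Since $A\Subset\Om$, formula \eqref{mv} gives $v-P_r*v=m_r$ in $A$ for small $r$. Integrate over $A$. The contribution of $A\times A$ cancels, and $v(x)\ge v(y)$ on $A\times A^c$, so
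\[
|A|=\int_A\int_{A^c}(v(x)-v(y))\frac{P_r(x-y)}{m_r}\,dy\,dx\ge\int_A\int_{A^c\setminus B_r(x)}(v(x)-v(y))J(x-y)\,dy\,dx.
\]
Letting $r\to0$, we get $\E(v,\chi_A)\le|A|$. Each $E_\tau$ contains $A$ or is contained in it. Hence \eqref{layer} and \eqref{sets} yield
\begin{equation}\label{chain}
\E(v^\sharp,\chi_{B_\rho})=\int_0^M\E(\chi_{E_\tau^\sharp},\chi_{B_\rho})\,d\tau\le\int_0^M\E(\chi_{E_\tau},\chi_A)\,d\tau=\E(v,\chi_A)\le|B_\rho|.
\end{equation}

Suppose now that $\Om$ is not a ball. By \eqref{density}, it does not agree with a ball up to a null set either. So $|B_R(x)\setminus\Om|=|\Om\setminus B_R(x)|>0$ for every $x\in\Om$, and since $J$ is strictly radially decreasing,
\begin{equation}\label{bathtub}
\kappa_\Om(x)-\kappa_{B_R}(0)=\int_{B_R(x)\setminus\Om}J(x-y)\,dy-\int_{\Om\setminus B_R(x)}J(x-y)\,dy>0.
\end{equation}
By continuity, there is $\beta>0$ with $\kappa_\Om\ge\kappa_{B_R}(0)+2\beta$ on the compact set $\{v\ge M/2\}$. Since $E_\tau^\sharp$ increases to $B_R$ as $\tau\to0$, we can choose $\delta\in(0,M/2)$ so small that $|B_\delta|<|E_{M/2}|$ and $\kappa_{E_\tau^\sharp}\le\kappa_{B_R}(0)+\beta$ in $B_\delta$ for all $\tau\le\delta$. If $\rho,\tau\le\delta$, then $A\subset\{v\ge M/2\}\subset E_\tau\subset\Om$, and thus
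\[
\E(\chi_{E_\tau},\chi_A)\ge\int_A\kappa_\Om\ge\int_{B_\rho}\kappa_{E_\tau^\sharp}+\beta|B_\rho|=\E(\chi_{E_\tau^\sharp},\chi_{B_\rho})+\beta|B_\rho|.
\]
Using this in \eqref{chain} for $\tau\in(0,\delta)$ gives the claim with $\gamma=\beta\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\gamma,\delta$ from Lemma \ref{level} if $\Om$ is not a ball, and $\gamma=0$, $\delta=R/2$ if it is. The function $\psi_\eps:=G_{R-2\eps}*\eta_\eps$ belongs to $C_c^\infty(B_R)$. It is nonnegative and radially nonincreasing, as a convolution of two such functions. We write $\psi_\eps(\delta)$ for its value on $\partial B_\delta$, and likewise for $G_R$. The sets $\{\psi_\eps>t\}$, $t>0$, are centered balls, of radius less than $R$, and of radius at most $\delta$ when $t\ge\psi_\eps(\delta)$. By \eqref{parts}, \eqref{layer} and Lemma \ref{level},
\[
\int v^\sharp L\psi_\eps=\int_0^\infty\E(v^\sharp,\chi_{\{\psi_\eps>t\}})\,dt\le\int\psi_\eps-\gamma\int\big(\psi_\eps-\psi_\eps(\delta)\big)_+.
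\]
By \eqref{riesz}, $L\psi_\eps=\eta_\eps-P_{R-2\eps}*\eta_\eps$. As $\eps\to0$, we have $P_{R-2\eps}*\eta_\eps\to P_R$ in $L^1$, and $v^\sharp P_R=0$. So the left-hand side tends to $M$. Also $\psi_\eps\to G_R$ in $L^1$ and $\psi_\eps(\delta)\to G_R(\delta)$. Therefore
\[
M\le m_R-\gamma\int\big(G_R-G_R(\delta)\big)_+.
\]
The last integral is positive. Hence $M\le m_R$, and the inequality is strict unless $\Om$ is a ball. If $\Om$ is a ball, \eqref{mv} at its center gives $M\ge m_r$ for every $r<R$, so that $M=m_R$.
\end{proof}

\end{document}
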